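\documentclass[draftcls,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bPhi}{\bar{\mathbf{\Phi}}}

\begin{document}
\title{Distributed Inference for Relay-Assisted Sensor Networks: A Short Convergence Proof via a Common Lyapunov Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the two main theorems of Zhu, Soh and Xie, which state that their distributed estimator is asymptotically unbiased and consistent under time-varying asymmetric communications, channel fading and intermittent measurements. We construct one smooth Lyapunov function that works for every admissible topology. It is defined by the equation $\prod_i(1-x_i^2/V)=\eta$, where $\eta$ is a small constant, and its decrease is checked by multiplying ratios along a single path. Both theorems then follow from one drift inequality, without ordering the states, inducting over the nodes or estimating long matrix products. The proof also shows that the hypotheses for unbiasedness, together with independence of the noises, already give mean-square consistency. Neither the eigenvalue condition nor the square-summable weights of the original consistency theorem are then needed. With square-summable weights, convergence is also almost sure.
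\end{abstract}

\section{Introduction}
In distributed estimation, the nodes of a sensor network try to learn an unknown parameter from their own noisy measurements and from data sent by their neighbors. A common approach adds both kinds of information to the current estimate, with a decaying weight that suppresses the noise \cite{KMR}. For symmetric or balanced communications, the analysis is short, because the squared Euclidean norm of the error is a Lyapunov function. For switching directed graphs, a common quadratic Lyapunov function need not exist, even for plain consensus \cite{OT}.

Zhu, Soh and Xie \cite{ZSX} treated the directed case in a model with relays, fading and intermittent measurements. Their Theorem~1 establishes asymptotic unbiasedness. Following Huang's work on degenerating stochastic matrices \cite{Huang}, they sort the mean errors and show that an extreme one converges. An induction over the ranks, with a contradiction argument at each rank, gives a common limit, and a further argument identifies it as zero. Their Theorem~2 establishes mean-square consistency by a separate proof. That proof returns to the Euclidean norm and therefore needs an additional eigenvalue condition on the topology.

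Several other tools are available for asymmetric networks. Moreau \cite{Moreau} contracts the spread of the states over long intervals by enlarging a set of nodes one node at a time. Hendrickx and Tsitsiklis \cite{HT} use geometrically weighted sums of the sorted states, and Touri and Langbort \cite{TL} apply such sums to random dynamics. These functions are not smooth, so additive noise calls for a second step, such as variation of constants or smoothing by a Moreau envelope (see \cite{CM}). Converse theorems supply smooth common Lyapunov functions for switched linear systems (see \cite{MCS}), but only after stability has been proved by other means.

In this paper, we write down such a function directly. It is the function $V$, homogeneous of degree two, whose unit level set is a high level set of the logarithmic barrier $-\sum_i\log(1-x_i^2)$ of the cube. All the difficulty caused by asymmetry is resolved by one inequality for a fixed matrix and a fixed vector, namely \eqref{eq:key}. In that inequality, each edge can work against the decrease by at most its weight, whereas some edge contributes a large multiple of its weight. The remainder is the usual argument for symmetric networks, with $V$ in place of the squared norm. We use no result from \cite{ZSX} or from consensus theory.

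We have not found this function or its use in the literature, but the surrounding ideas are known. The model and the grouping of time steps into windows come from \cite{ZSX}. Treating a reference value as a leader node is standard \cite{JLM}. The barrier is familiar from interior-point methods, and the ratio expression in \eqref{eq:key} is of the kind appearing in the Donsker--Varadhan formula \cite{DV}. The passage from a smooth Lyapunov function to stochastic convergence is classical \cite{RS,CM}, and we include its proof.

Sections~\ref{sec:model} and~\ref{sec:algorithm} recall the model and the estimator. Section~\ref{sec:convergence} presents the Lyapunov function and the two theorems, and Section~\ref{sec:conclusion} concludes. The appendices contain the proofs of the propositions and lemmas.

\emph{Notation:} Matrices and vectors are set in bold, and $\mathbf{1}$ is the all-one vector. We write $\|\cdot\|$ for the Euclidean and spectral norms and $\|\cdot\|_\infty$ for the maximum norm. The letter $C$ denotes a deterministic constant that does not depend on time and may change from line to line.

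\section{Models and preliminaries}\label{sec:model}
The network of \cite{ZSX} has sensor nodes (SNs) $\mathcal{I}_s=\{1,\dots,M\}$ and relay nodes (RNs) $\mathcal{I}_r=\{M+1,\dots,N\}$. The unknown parameter is $\theta\in\mathbb{R}$. A deterministic indicator $\chi_i(t)\in\{0,1\}$ records whether SN $i$ obtains the measurement $y_i(t)=\theta+w_i(t)$ at time $t$.

\emph{Graph Description:} The links form a deterministic sequence of directed graphs without self-loops, and $\mathcal{N}_i(t)$ is the set of nodes heard by node $i$ at time $t$. An RN hears only SNs and forwards instantaneously. We say that SN $j$ \emph{talks to} SN $i$ at time $t$ if $j\in\mathcal{N}_i(t)$, or if $j\in\mathcal{N}_p(t)$ and $p\in\mathcal{N}_i(t)$ for some RN $p$.

\emph{Multi-access Scheme with Fading:} Node $j$ transmits its state $x_j(t)$ with a deterministic amplification factor $\alpha_j(t)>0$. With fading coefficients $h_{ij}(t)$ and receiver noises $v_{ij}(t)$, node $i$ receives
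\[
u_i(t)=\sum_{j\in\mathcal{N}_i(t)}\bigl(\alpha_j(t)h_{ij}(t)x_j(t)+v_{ij}(t)\bigr).
\]

\emph{Assumption 1:} There is an integer $B$ such that, for each $k\geq0$, the graph on $\mathcal{I}_s$ with an edge $j\to i$ whenever $j$ talks to $i$ at some time in $[kB,(k+1)B)$ is strongly connected.

\emph{Assumption 2:} Some SN takes a measurement in every $T$ time steps. The vectors $\mathbf{w}(t)=[w_1(t),\dots,w_M(t)]^T$ are i.i.d., centered and square integrable.

\emph{Assumption 3:} The $h_{ij}(t)$ have means $\bar h_{ij}>0$ and bounded variances, and they are independent across transmitters and times. The $v_{ij}(t)$ are centered, have bounded variances, and are independent across times.

\emph{Assumption 4:} The triples $(\mathbf{w}(t),\{h_{ij}(t)\},\{v_{ij}(t)\})$ are independent across times, and the three members of each triple are independent.

\begin{remark}\label{rem:conventions}
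We make explicit two conventions used in the proof of unbiasedness in \cite[App.~E]{ZSX}. That theorem is false without either of them.

First, a path through an RN counts only if its two links are present at the same time. Otherwise, take two SNs, of which only SN~1 measures, and one RN that listens at even times and transmits at odd times. The union of the graphs is strongly connected, but SN~2 never receives information.

Second, ``bounded'' amplification factors are also bounded away from zero, as the constant $c_3$ in \cite[App.~E]{ZSX} requires. Otherwise, link the two SNs directly, remove all noise, and take $h_{ij}\equiv1$, $b_i(t)=\alpha_i(t)=2^{-t}$, $a(t)\leq1/2$ and $x_i(0)=\theta+1$ in \eqref{eq:update} below. Then $x_2(t)-\theta\geq\prod_{s\geq0}(1-2^{-s-1})>0$ for all $t$.

Our proof of \cite[Th.~2]{ZSX} uses neither convention.
\end{remark}

\section{The innovation-based estimation algorithm}\label{sec:algorithm}
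In the algorithm of \cite{ZSX}, each RN sets $x_i(t)=u_i(t)$ and each SN performs the update
\begin{equation}\label{eq:update}
x_i(t+1)=x_i(t)+a(t)\chi_i(t)[y_i(t)-x_i(t)]+a(t)[u_i(t)-b_i(t)x_i(t)],
\end{equation}
with deterministic weights $a(t)>0$ and $b_i(t)$. Let $\bx(t)=[x_1(t),\dots,x_M(t)]^T$. The initial state is fixed, or square integrable and independent of the noises and the fading. We require that, for some $\underline{c}\in(0,1)$,
\begin{equation}\label{eq:steps}
\underline{c}\leq\frac{a(t+1)}{a(t)}\leq1\ \text{ for large } t,\qquad a(t)\to0,\qquad\sum_t a(t)=\infty.
\end{equation}
In place of the last condition, \cite{ZSX} asks that for each $\nu>0$ there be $\kappa>0$ such that every large $t$ begins an interval of total weight between $\kappa\nu$ and $\nu$. This implies that the series diverges.

Eliminating the RNs gives $u_i(t)=\sum_{j=1}^M g_{ij}(t)x_j(t)+v_i(t)$ for $i\in\mathcal{I}_s$, where, with $t$ suppressed,
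\[
g_{ij}=\alpha_j\Bigl(1_{\{j\in\mathcal{N}_i\}}h_{ij}+\sum_{p\in\mathcal{N}_i\cap\mathcal{I}_r}1_{\{j\in\mathcal{N}_p\}}\alpha_ph_{ip}h_{pj}\Bigr),\qquad
v_i=\sum_{j\in\mathcal{N}_i}v_{ij}+\sum_{p\in\mathcal{N}_i\cap\mathcal{I}_r}\alpha_ph_{ip}\sum_{j\in\mathcal{N}_p}v_{pj}.
\]
Define the Laplacian $\mathbf{L}$ by $(\mathbf{L}\bx)_i=\sum_{j=1}^Mg_{ij}(x_i-x_j)$. Let $\mathbf{\Delta}=\text{diag}\{\chi_i\}$, $\mathbf{\Gamma}=\text{diag}\{\sum_jg_{ij}-b_i\}$ and $\mathbf{\Phi}=\mathbf{\Delta}+\mathbf{L}-\mathbf{\Gamma}$. The error $\be(t)=\bx(t)-\theta\mathbf{1}$ then obeys
\begin{equation}\label{eq:error}
\be(t+1)=\be(t)-a(t)\mathbf{\Phi}(t)\be(t)+a(t)\mathbf{n}(t),\qquad \mathbf{n}=\theta\mathbf{\Gamma}\mathbf{1}+\mathbf{\Delta}\mathbf{w}+\mathbf{v}.
\end{equation}
As in both theorems of \cite{ZSX}, we assume from now on that
\begin{equation}\label{eq:standing}
\E\{\mathbf{\Gamma}(t)\}=\mathbf{0}\ \text{ for all } t,\qquad \sup_{i,t}\alpha_i(t)<\infty.
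\end{equation}
By Assumption~3, $\E\{h_{ip}h_{pj}\}=\bar h_{ip}\bar h_{pj}$, so $\bPhi(t)\triangleq\E\{\mathbf{\Phi}(t)\}=\mathbf{\Delta}(t)+\E\{\mathbf{L}(t)\}$ is bounded. Let $\mathcal{F}_t$ be generated by $\bx(0)$ and all noises and fading coefficients before time $t$. The randomness enters our proof only through the next statement.

\begin{proposition}\label{pro:moments}
Under Assumptions 2--4 and \eqref{eq:standing}, there is a constant $C_0$ such that
\begin{align}
\E\{\be(t+1)-\be(t)\mid\mathcal{F}_t\}&=-a(t)\bPhi(t)\be(t),\label{eq:first}\\
\E\{\|\be(t+1)-\be(t)\|^2\mid\mathcal{F}_t\}&\leq C_0^2a^2(t)(1+\|\be(t)\|)^2.\label{eq:second}
\end{align}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:props}.
\end{IEEEproof}

\section{Asymptotic properties of the algorithm}\label{sec:convergence}
We first sum the mean dynamics over windows of fixed length and give a Lyapunov function common to the resulting matrices. We then apply it to the first and second moments.

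\subsection{Windows of time steps}
For an integer $\tau\geq1$, put
\[
t_k=k\tau,\qquad a_k=a(t_k),\qquad \bA_k=\frac{1}{a_k}\sum_{s=t_k}^{t_{k+1}-1}a(s)\bPhi(s).
\]
We view a measurement as a link from an extra node $0$ whose error is always zero. For $0<\delta\leq K$, let $\mathcal{A}(K,\delta)$ be the set of matrices $\bA\in\mathbb{R}^{M\times M}$ of the form
\begin{equation}\label{eq:class}
(\bA\bx)_i=\sum_{j=0}^Mq_{ij}(x_i-x_j),\quad 1\leq i\leq M,\qquad x_0\triangleq0,
\end{equation}
where $q_{ij}\geq0$, $\sum_{i,j}q_{ij}\leq K$, and every node can be reached from node $0$ along edges $j\to i$ with $q_{ij}\geq\delta$.

\begin{proposition}\label{pro:window}
Suppose that Assumptions 1--3, \eqref{eq:steps} and \eqref{eq:standing} hold and that $\inf_{i,t}\alpha_i(t)>0$. Let $\tau=2\max\{T,B\}$. Then there are $K$ and $\delta$ such that $\bA_k\in\mathcal{A}(K,\delta)$ for all large $k$.
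\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:props}.
\end{IEEEproof}

\subsection{A common Lyapunov function}
Call $V:\mathbb{R}^M\to\mathbb{R}$ \emph{quadratic-like} if it has a Lipschitz gradient and lies between two positive multiples of $\|\bx\|^2$. The next lemma is the new step.

\begin{lemma}\label{lem:V}
Let $0<\delta\leq K$, $R=2K/\delta$ and $\eta=R^{-M^2}$. Set $V(\mathbf{0})=0$, and for $\bx\neq\mathbf{0}$ let $V(\bx)$ be the unique number greater than $\|\bx\|_\infty^2$ such that
\begin{equation}\label{eq:V}
\prod_{i=1}^M\Bigl(1-\frac{x_i^2}{V(\bx)}\Bigr)=\eta.
\end{equation}
Then $V$ is quadratic-like, and with $c=K\eta/M$, every $\bA\in\mathcal{A}(K,\delta)$ satisfies
\begin{equation}\label{eq:decrease}
\nabla V(\bx)^T\bA\bx\geq cV(\bx),\quad\forall\bx\in\mathbb{R}^M.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:V}, and its idea is the following. When $V(\bx)=1$, the numbers $z_i=1-x_i^2$ have a small product, so one of them is small, while $z_0=1$. The ratio $z_j/z_i$ must therefore be large on some edge of a path from node $0$. This one edge outweighs all the others.

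The second lemma turns \eqref{eq:decrease} into convergence. It involves no graphs.

\begin{lemma}\label{lem:SA}
Let $\bPhi(t)$ be bounded and let $a(t)$ satisfy \eqref{eq:steps}. Suppose that, for some $\tau$, some $c>0$ and some quadratic-like $V$, \eqref{eq:decrease} holds with $\bA=\bA_k$ for all large $k$. Then every adapted sequence $\be(t)$ that satisfies \eqref{eq:first}, \eqref{eq:second} and $\E\{\|\be(0)\|^2\}<\infty$ tends to $\mathbf{0}$ in mean square. If $\sum_ta^2(t)<\infty$, it also tends to $\mathbf{0}$ almost surely.
\end{lemma}

The proof, in Appendix~\ref{app:SA}, is a Taylor expansion of $V$ over one window.

\subsection{First moment analysis: Asymptotic unbiasedness}
The first moment analysis of \cite{ZSX} starts from the recursion
\begin{equation}\label{eq:mean}
\bar{\be}(t+1)=\bigl(\mathbf{I}-a(t)\bPhi(t)\bigr)\bar{\be}(t)
\end{equation}
for $\bar{\be}(t)=\E\{\be(t)\}$. It is the expectation of \eqref{eq:error} when $\mathbf{\Phi}(t)$ is independent of $\be(t)$ and $\mathbf{v}(t)$ is centered. These two properties are treated there as part of the model, and they follow from Assumption~4. For the next result, which is \cite[Th.~1]{ZSX}, we need nothing from Assumption~4 beyond \eqref{eq:mean}.

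\begin{theorem}\label{thm:mean}
Suppose that Assumptions 1--3, \eqref{eq:steps} and \eqref{eq:standing} hold and that $\inf_{i,t}\alpha_i(t)>0$. Then the mean error governed by \eqref{eq:mean} tends to zero, that is,
\[
\lim_{t\to\infty}\E\{\bx(t)\}=\theta\mathbf{1}.
\]
\end{theorem}
\begin{IEEEproof}
Proposition~\ref{pro:window} and Lemma~\ref{lem:V} supply the function required in Lemma~\ref{lem:SA}. By \eqref{eq:mean}, the deterministic sequence $\bar{\be}(t)$ satisfies \eqref{eq:first} and \eqref{eq:second}, so it tends to $\mathbf{0}$.
\end{IEEEproof}

\subsection{Second moment analysis: Asymptotic consistency}
The same reasoning applies to the error itself.

\begin{theorem}\label{thm:ms}
Suppose that Assumptions 2--4, \eqref{eq:steps} and \eqref{eq:standing} hold, together with one of the following conditions:
\begin{enumerate}
\item[a)] Assumption~1 holds and $\inf_{i,t}\alpha_i(t)>0$;
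\item[b)] for some $\tau$ and $c^*>0$, the matrices $\mathbf{J}_k=a_k(\bA_k+\bA_k^T)$ satisfy $\lambda_{\min}(\mathbf{J}_k)\geq c^*a_k$ for all large $k$.
\end{enumerate}
Then
\[
\lim_{t\to\infty}\E\{\|\bx(t)-\theta\mathbf{1}\|^2\}=0.
\]
If also $\sum_ta^2(t)<\infty$, then $\bx(t)\to\theta\mathbf{1}$ almost surely.
\end{theorem}
\begin{IEEEproof}
By Proposition~\ref{pro:moments}, it suffices to supply the function required in Lemma~\ref{lem:SA}. In case a), use Proposition~\ref{pro:window} and Lemma~\ref{lem:V}. In case b), take $V(\bx)=\|\bx\|^2$, for which $\nabla V(\bx)^T\bA_k\bx=\bx^T\mathbf{J}_k\bx/a_k\geq c^*V(\bx)$.
\end{IEEEproof}

\subsection{Discussion on consistency}
\subsubsection{The hypotheses}
Theorem~2 of \cite{ZSX} is the mean-square statement in case b), with $\tau=\max\{T,B\}$ and under the additional hypotheses of Assumption~1 and $\sum_ta^2(t)<\infty$.

Case a) covers networks for which b) fails. Take two SNs and no RN, with $\chi_1\equiv1$, $\chi_2\equiv0$, $\alpha_i\equiv1$, $\bar h_{12}=1$ and $\bar h_{21}=9$. Let the link $1\to2$ be permanent and the link $2\to1$ be present at even times only. Then a) holds. For $\bx=[2,1]^T$, however, $\bx^T\bPhi(t)\bx$ alternates between $-3$ and $-5$, so b) fails for every $\tau$.

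\subsubsection{The constants}
The function $V$ depends on the network only through $M$ and the ratio $K/\delta$. Some dependence on the weights is to be expected, since for more than two nodes no single consensus seminorm contracts all rooted stochastic matrices with positive diagonal \cite{OM}. The constant $c$ was chosen to keep the proof short, and it is very small for large $M$. It should not be read as an estimate of the actual speed of convergence.

\section{Conclusions}\label{sec:conclusion}
The unbiasedness and consistency theorems of \cite{ZSX} were derived from a single drift inequality. The asymmetry of the network was handled by the explicit function \eqref{eq:V}, whose decrease follows from one path in the graph. The same function gave mean-square consistency under joint connectivity without the eigenvalue condition, and almost sure consistency for square-summable weights.

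\appendices
\section{Proofs of Propositions~\ref{pro:moments} and~\ref{pro:window}}\label{app:props}
\emph{Proposition~\ref{pro:moments}:} By \eqref{eq:standing}, the weights $b_i(t)=\sum_j\E\{g_{ij}(t)\}$ are bounded. The products $h_{ip}h_{pj}$ and $h_{ip}v_{pj}$ have independent factors. Hence $\mathbf{\Phi}(t)$ and $\mathbf{n}(t)$ have bounded second moments, and $\E\{\mathbf{n}(t)\}=\mathbf{0}$. The pair $(\mathbf{\Phi}(t),\mathbf{n}(t))$ is independent of $\mathcal{F}_t$, so \eqref{eq:first} and \eqref{eq:second} follow from \eqref{eq:error}. \hfill$\blacksquare$

\emph{Proposition~\ref{pro:window}:} The matrix $\bA_k$ has the form \eqref{eq:class} with
\[
q_{i0}=\sum_{s=t_k}^{t_{k+1}-1}\frac{a(s)}{a_k}\chi_i(s),\qquad
q_{ij}=\sum_{s=t_k}^{t_{k+1}-1}\frac{a(s)}{a_k}\E\{g_{ij}(s)\},\quad j\geq1.
\]
For large $k$, the ratios $a(s)/a_k$ lie in $[\underline{c}^{\tau},1]$. The means $\E\{g_{ij}(s)\}$ are nonnegative and bounded, which gives $K$. They are at least some fixed $\delta_0\in(0,1]$ whenever $j$ talks to $i$ at time $s$. Each window contains a measurement and a whole interval from Assumption~1. Every SN is therefore reachable from node $0$ along edges of weight at least $\delta=\underline{c}^{\tau}\delta_0$. \hfill$\blacksquare$

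\section{Proof of Lemma~\ref{lem:V}}\label{app:V}
\textbf{Step 1:} (Regularity) Fix $\bx\neq\mathbf{0}$. As $r$ runs over $(\|\bx\|_\infty^2,\infty)$, the product $\prod_i(1-x_i^2/r)$ increases from $0$ to $1$ with positive derivative. Since $0<\eta<1$, $V$ is well defined, and it is smooth away from $\mathbf{0}$ by the implicit function theorem. It is also positive there and satisfies $V(\lambda\bx)=\lambda^2V(\bx)$. By compactness of the unit sphere, $V(\bx)/\|\bx\|^2$ lies between two positive constants, $\|\nabla V(\bx)\|\leq C\|\bx\|$, and the Hessian is bounded on $\mathbb{R}^M\setminus\{\mathbf{0}\}$. Thus $\nabla V$ exists and is continuous at $\mathbf{0}$ as well, and it is Lipschitz on $\mathbb{R}^M$.

\textbf{Step 2:} (Decrease) By homogeneity, we may assume that $V(\bx)=1$. Put $z_i=1-x_i^2$ for $0\leq i\leq M$. Then $z_0=1$, $z_1\cdots z_M=\eta$ and $\eta\leq z_i\leq1$. Differentiating the logarithm of \eqref{eq:V} gives
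\[
\frac{\partial V}{\partial x_i}=\frac{2x_i}{Sz_i},\qquad\text{where}\quad 0<S\triangleq\sum_{i=1}^M\frac{x_i^2}{z_i}\leq\frac{M}{\eta}.
\]
Since $2x_i(x_i-x_j)\geq x_i^2-x_j^2=z_j-z_i$, we obtain
\begin{equation}\label{eq:key}
S\,\nabla V(\bx)^T\bA\bx=\sum_{i,j}q_{ij}\frac{2x_i(x_i-x_j)}{z_i}
\geq\sum_{i,j}q_{ij}\Bigl(\frac{z_j}{z_i}-1\Bigr)\geq\sum_{i,j}q_{ij}\frac{z_j}{z_i}-K.
\end{equation}
Some node $m$ has $z_m\leq\eta^{1/M}=R^{-M}$. Take a path from $0$ to $m$ with at most $M$ edges, each of weight at least $\delta$. The ratios $z_j/z_i$ over its edges $j\to i$ multiply to $z_0/z_m\geq R^M$, so one of them is at least $R$. The right side of \eqref{eq:key} is therefore at least $\delta R-K=K$. Dividing by $S$ gives \eqref{eq:decrease}. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:SA}}\label{app:SA}
By \eqref{eq:second}, every $\be(t)$ is square integrable. Throughout, $k$ is large, so that $a(s)\leq a_k$ for $s\geq t_k$. In particular, \eqref{eq:steps} gives $\sum_ka_k=\infty$. Write $\E_k$ for expectation given $\mathcal{F}_{t_k}$, and let $\be_k=\be(t_k)$, $V_k=V(\be_k)$ and $\bd_{k,l}=\be(t_k+l)-\be_k$ for $0\leq l\leq\tau$.

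\textbf{Step 1:} (Drift over one window) Let $\sigma_l=(\E_k\{\|\bd_{k,l}\|^2\})^{1/2}$. By \eqref{eq:second} and Minkowski's inequality, $\sigma_{l+1}\leq\sigma_l+C_0a_k(1+\|\be_k\|+\sigma_l)$. Since $\sigma_0=0$ and $\tau$ is fixed,
\begin{equation}\label{eq:move}
\sigma_l\leq Ca_k(1+\|\be_k\|),\quad 0\leq l\leq\tau.
\end{equation}
Summing \eqref{eq:first} over the window gives
\[
\E_k\{\bd_{k,\tau}\}=-a_k\bA_k\be_k-\sum_{l=0}^{\tau-1}a(t_k+l)\bPhi(t_k+l)\E_k\{\bd_{k,l}\},
\]
and by \eqref{eq:move} the last sum has norm at most $Ca_k^2(1+\|\be_k\|)$. A quadratic-like function has its minimum at $\mathbf{0}$, so it satisfies $\|\nabla V(\bx)\|\leq C\|\bx\|$ as well as $V(\bx+\bd)\leq V(\bx)+\nabla V(\bx)^T\bd+C\|\bd\|^2$. Hence
\begin{align}
\E_k\{V_{k+1}\}&\leq V_k-a_k\nabla V(\be_k)^T\bA_k\be_k+Ca_k^2(1+V_k)\notag\\
&\leq\bigl(1-\tfrac{c}{2}a_k\bigr)V_k+Ca_k^2,\label{eq:drift}
\end{align}
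where the last step uses \eqref{eq:decrease} and $a_k\to0$.

\textbf{Step 2:} (Mean-square convergence) Let $\mu_k=\E\{V_k\}$ and fix $\epsilon>0$. Once $Ca_k\leq c\epsilon/2$, \eqref{eq:drift} gives
\[
\mu_{k+1}-\epsilon\leq\bigl(1-\tfrac{c}{2}a_k\bigr)(\mu_k-\epsilon).
\]
The factors eventually lie in $(0,1)$ and $\sum_ka_k=\infty$, so $\limsup_k\mu_k\leq\epsilon$. Thus $\mu_k\to0$. By \eqref{eq:move}, $\E\{\|\bd_{k,l}\|^2\}\leq Ca_k^2$, and therefore $\E\{\|\be(t)\|^2\}\to0$.

\textbf{Step 3:} (Almost sure convergence) Suppose that $\sum_ta^2(t)<\infty$. By \eqref{eq:drift}, $V_k+C\sum_{j\geq k}a_j^2$ is a nonnegative supermartingale for large $k$. It converges almost surely, and its limit is $0$ by Step~2 and Fatou's lemma. Finally, $\sum_{k,l}\E\{\|\bd_{k,l}\|^2\}<\infty$, so $\max_l\|\bd_{k,l}\|\to0$ almost surely. Hence $\be(t)\to\mathbf{0}$ almost surely. \hfill$\blacksquare$

\begin{thebibliography}{99}
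\bibitem{KMR} S. Kar, J. M. F. Moura, and K. Ramanan, ``Distributed parameter estimation in sensor networks: Nonlinear observation models and imperfect communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~6, 2012.

\bibitem{OT} A. Olshevsky and J. N. Tsitsiklis, ``On the nonexistence of quadratic Lyapunov functions for consensus algorithms,'' \emph{IEEE Trans. Autom. Control}, vol.~53, no.~11, 2008.

\bibitem{ZSX} S. Zhu, Y. C. Soh, and L. Xie, ``Distributed inference for relay-assisted sensor networks with intermittent measurements over fading channels,'' arXiv:1509.09282, 2015.

\bibitem{Huang} M. Huang, ``Stochastic approximation for consensus: A new approach via ergodic backward products,'' \emph{IEEE Trans. Autom. Control}, vol.~57, no.~12, 2012.

\bibitem{Moreau} L. Moreau, ``Stability of continuous-time distributed consensus algorithms,'' arXiv:math/0409010, 2004.

\bibitem{HT} J. M. Hendrickx and J. N. Tsitsiklis, ``Convergence of type-symmetric and cut-balanced consensus seeking systems (extended version),'' arXiv:1102.2361, 2011.

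\bibitem{TL} B. Touri and C. Langbort, ``On endogenous random consensus and averaging dynamics,'' arXiv:1401.3217, 2014.

\bibitem{CM} Z. Chen and S. T. Maguluri, ``Non-asymptotic convergence of stochastic iterative algorithms: A Lyapunov framework,'' arXiv:2605.31309, 2026.

\bibitem{MCS} P. Mason, Y. Chitour, and M. Sigalotti, ``On universal classes of Lyapunov functions for linear switched systems,'' arXiv:2208.09179, 2022.

\bibitem{JLM} A. Jadbabaie, J. Lin, and A. S. Morse, ``Coordination of groups of mobile autonomous agents using nearest neighbor rules,'' \emph{IEEE Trans. Autom. Control}, vol.~48, no.~6, 2003.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, ``On a variational formula for the principal eigenvalue for operators with maximum principle,'' \emph{Proc. Nat. Acad. Sci. USA}, vol.~72, no.~3, 1975.

\bibitem{RS} H. Robbins and D. Siegmund, ``A convergence theorem for non negative almost supermartingales and some applications,'' in \emph{Optimizing Methods in Statistics}. New York: Academic Press, 1971.

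\bibitem{OM} R. Ofir and A. S. Morse, ``On determining the convergence rate of an infinite product of stochastic matrices,'' arXiv:2607.03623, 2026.
\end{thebibliography}

\end{document}
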